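\documentclass{article}
\usepackage{latexsym,amssymb,amsmath}
\parskip=\medskipamount
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{Stretched exponential lower bounds in the\\ Ado--Iwasawa theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the least dimension $\mu(\g)$ of a faithful module over a finite-dimensional Lie algebra $\g$. Over any field, a nilpotent Lie algebra of dimension $n$ satisfies $\mu(\g)\le 4^n$. We prove that no bound of the form $\exp(n^{o(1)})$ holds over all fields. More precisely, for each odd prime $p$ and each field of characteristic $p$, we exhibit a nilpotent Lie algebra of dimension less than $2^{18}p^5$ with $\mu\ge 2^{p-3}$, and a Lie algebra of dimension less than $32p^3$ with $\mu\ge 2^{(p-1)/2}$. Both are one-dimensional central extensions of truncated current algebras. For a fixed $p$, the same construction gives nilpotent Lie algebras of arbitrarily large dimension $n$ with $\mu\ge c_p\,n^{(p-1)/4}$.
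\end{abstract}

\begin{quote}
{\it Mathematics Subject Classification} (2020): 17B10, 17B30, 17B35, 17B50.

{\it Key words and phrases}: Ado--Iwasawa theorem, faithful representations, nilpotent Lie algebras, central extensions.
\end{quote}

\section{Introduction}

Every finite-dimensional Lie algebra $\g$ has a faithful finite-dimensional module. This is due to Ado \cite{Ad} in characteristic zero and to Iwasawa \cite{Iw} in positive characteristic. It is a long-standing problem to estimate the least dimension $\mu(\g)$ of such a module in terms of $n=\dim\g$ and, in particular, to decide whether a polynomial estimate exists (see \cite{Bu1,Bu2,BEG}).

For nilpotent Lie algebras, the construction of Birkhoff \cite{Bi} gives an exponential upper bound which does not depend on the field. It was refined by de Graaf \cite{dG} and by Burde \cite{Bu1}, whose estimate is $O(2^n/\sqrt n)$. Lower bounds have been studied mainly in connection with Milnor's question on affine structures \cite{Mi}, since such a structure forces $\mu(\g)\le n+1$. Nilpotent Lie algebras with $\mu(\g)>n+1$ were found by Benoist \cite{Be} and by Burde and Grunewald \cite{BG}. All the published lower bounds that we know of are linear in $n$.

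The aim of this paper is to show that a bound which, like Birkhoff's, is valid over all fields must be exponential in a power of $n$. Let $m(n)$ be the supremum of $\mu(\g)$ over all fields and all Lie algebras of dimension at most $n$, and let $m_{\rm nil}(n)$ be the same supremum over nilpotent Lie algebras. We will prove that, for large $n$,
\begin{equation}\label{main}
m_{\rm nil}(n)\ge 2^{\,n^{1/5}/25-3},\qquad m(n)\ge 2^{\,n^{1/3}/13-1}.
\end{equation}
Thus the Ado--Iwasawa theorem has no polynomial or quasi-polynomial bound independent of the field, and $\log\log m_{\rm nil}(n)$ has the order of $\log n$.

In the examples which give (\ref{main}), the characteristic grows with $n$. Over a fixed field of characteristic $p$ we obtain a polynomial lower bound of degree $(p-1)/4$. Our method gives no lower bound in characteristic zero.

The proof has two steps. The first is an identity in the enveloping algebra. It expresses the central element as a sum of monomials, each of which begins with at least $p-1$ commuting factors. To obtain it we average over labellings of a cycle, with weights in $\F_p$. Weights of this kind are familiar from the designs for the pigeonhole principle in proof complexity \cite{BC}, and from signed measures with prescribed marginals \cite{AB}. The second step shows that a small module cannot satisfy the identity unless the central element acts as zero. In the nilpotent case we use for this the rank method of Nisan \cite{Ni} (see also \cite{NW}), with blocks of unequal sizes, as in the work of Limaye, Srinivasan and Tavenas \cite{LST}.

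In Section~2 we recall Birkhoff's bound and introduce the Lie algebras. Section~3 contains the identity. In Section~4 we deduce the lower bounds. In Section~5 we prove (\ref{main}) and discuss the case of a fixed characteristic and the relation with affine structures.

\section{Faithful modules and current algebras}

All Lie algebras and modules are finite-dimensional, and $U(\g)$ denotes the enveloping algebra of $\g$. A faithful module remains faithful after an extension of scalars. Hence a lower bound for $\mu$ which holds over the algebraic closure also holds over the original field.

Let $\g$ be nilpotent of dimension $n$ and class $c$, over any field, and let $I$ be the augmentation ideal of $U(\g)$. Birkhoff's theorem \cite{Bi} states that $U(\g)/I^{c+1}$ is a faithful module. This module is spanned by the ordered monomials of length at most $c$, so that (cf.\ \cite{dG})
\begin{equation}\label{birkhoff}
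\mu(\g)\le\binom{n+c}{c}\le 4^n.
\end{equation}

From now on, $k$ is a field of odd characteristic $p$ and $E$ is a finite-dimensional vector space over $k$.

\begin{definition}
We denote by $\n(E)$ the vector space
\[
\n(E)=\bigoplus_{i=1}^{2p-1}\End(E)\,t^i\ \oplus\ kz
\]
with the bracket for which $z$ is central and
\begin{equation}\label{bracket}
[Xt^i,Yt^j]=\begin{cases}
[X,Y]\,t^{i+j}&\mbox{if } i+j<2p,\\
i\tr(XY)\,z&\mbox{if } i+j=2p,\\
0&\mbox{if } i+j>2p.
\end{cases}
\end{equation}
\end{definition}

The bracket is skew-symmetric because $2p=0$ in $k$. The Jacobi identity for $Xt^i$, $Yt^j$, $Zt^l$ needs to be checked only when $i+j+l=2p$. In that case the cyclic sum equals $2(i+j+l)\tr([X,Y]Z)\,z=0$. Thus $\n(E)$ is a nilpotent Lie algebra of class at most $2p$. Its cocycle is the standard one for current algebras \cite{KL}, associated with the non-exact form $t^{2p-1}dt$.

The Lie algebra $\mathfrak{gl}(E)$ acts on $\n(E)$ by $X\cdot Yt^j=[X,Y]t^j$ and $X\cdot z=0$. These operators are derivations, since the trace form is invariant. We put
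\[
\g(E)=\mathfrak{gl}(E)\ltimes\n(E).
\]
If $d=\dim E$, then
\begin{equation}\label{dims}
\dim\n(E)=(2p-1)d^2+1,\qquad \dim\g(E)=2pd^2+1.
\end{equation}

\begin{remark}{\rm
The quotient $\g(E)/kz$ acts faithfully on $E\otimes k[t]/(t^{2p})$, a space of dimension $2pd$. The large values of $\mu$ found below are therefore caused by the single central element $z$.}
\end{remark}

\section{An identity in the enveloping algebra}

Put $N=2p-1$. Let $\Sigma_0$ and $\Sigma_1$ be disjoint sets with $N$ elements each, let $\Sigma=\Sigma_0\cup\Sigma_1$, and suppose that $E=\bigoplus_{a\in\Sigma}E_a$. Choose $u_a\in E_a$ and $w_a\in E_a^*$, and extend $w_a$ by zero to the other summands. We write
\[
s_a=w_a(u_a),\qquad e_{ab}=u_a\otimes w_b\in\End(E).
\]
Then $e_{ab}e_{cd}=\delta_{bc}\,s_b\,e_{ad}$ and $\tr e_{ab}=\delta_{ab}\,s_a$. Until Corollary~\ref{homog} we assume that $s_a=1$ for all $a\in\Sigma$.

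We regard $\Gamma=\Z/2p\Z$ as the set of vertices of an oriented cycle. A {\it labelling} is an injective map $\iota:\Gamma\to\Sigma$ which sends the even vertices to $\Sigma_0$ and the odd vertices to $\Sigma_1$. For distinct $i,j\in\Gamma$, let $\ell(i,j)\in\{1,\dots,2p-1\}$ be the representative of $j-i$. Given a labelling, we define the {\it arc} from $i$ to $j$ as
\[
x_{ij}=e_{\iota(i)\iota(j)}\,t^{\ell(i,j)}\in\n(E).
\]
From (\ref{bracket}) and the injectivity of $\iota$, arcs without a common endpoint commute, and
\begin{align}
[x_{ij},x_{jl}]&=x_{il}\qquad\mbox{if }\ell(i,j)+\ell(j,l)<2p,\label{merge}\\
[x_{ij},x_{ji}]&=\ell(i,j)\,z.\label{close}
\end{align}

Let $S\subset\Gamma$ and let $\eta:S\to\{0,1\}$ be a non-constant function. The points of $S$ divide the cycle into $|S|\ge2$ consecutive arcs. An ordering of these arcs is said to be {\it admissible} if, for every $j\in S$, the arc ending at $j$ stands to the left of the arc starting at $j$ when $\eta(j)=0$, and to its right when $\eta(j)=1$.

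Admissible orderings exist because $\eta$ is non-constant, so that the conditions contain no directed cycle. Any two of them are related by interchanges of neighbouring factors which have no common endpoint. Consequently, the product of the arcs in an admissible order is a well-defined element
\[
A^\iota_S(\eta)\in U(\n(E)).
\]
It depends on $\iota$ only through the restriction $\iota|_S$. For $S=\Gamma$ we simply write $A^\iota(\ep)$.

We denote by $|\eta|$ the number of points at which $\eta$ takes the value $1$, and by ${\bf 1}_{S,\eta}$ the indicator function of $\{\ep\in\{0,1\}^\Gamma:\ep|_S=\eta\}$. For a function $f:\{0,1\}^\Gamma\to k$ we put
\[
\langle f\rangle_\iota=\sum_{\ep\ {\rm non\mbox{-}constant}}(-1)^{|\ep|}f(\ep)\,A^\iota(\ep).
\]

\begin{lemma}\label{cyl}
Let $\iota$ be a labelling.
\begin{enumerate}
\item[(i)] If $\eta:S\to\{0,1\}$ is non-constant, then $\langle{\bf 1}_{S,\eta}\rangle_\iota=(-1)^{|\eta|}A^\iota_S(\eta)$.
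\item[(ii)] If $\ep_j$ denotes the function $\ep\mapsto\ep(j)$, then $\langle\ep_2-\ep_0\rangle_\iota=2z$.
\end{enumerate}
\end{lemma}
{\bf Proof.-} Let $j\notin S$, and let $\eta_0$ and $\eta_1$ be the extensions of $\eta$ to $S\cup\{j\}$ with values $0$ and $1$ at $j$. Take an admissible ordering for $(S,\eta)$, and let $x_{il}$ be the arc which passes through $j$. Replacing $x_{il}$ by $x_{ij}x_{jl}$ gives an admissible ordering for $\eta_0$, and replacing it by $x_{jl}x_{ij}$ gives one for $\eta_1$. Hence, by (\ref{merge}),
\[
A^\iota_S(\eta)=A^\iota_{S\cup\{j\}}(\eta_0)-A^\iota_{S\cup\{j\}}(\eta_1).
\]
Repeating this for all the vertices outside $S$, we obtain $(i)$.

Now take $S=\{0,2\}$. The function $\ep_2-\ep_0$ is the indicator of $(\ep_0,\ep_2)=(0,1)$ minus the indicator of $(\ep_0,\ep_2)=(1,0)$. Using $(i)$ and (\ref{close}), we get
\[
\langle\ep_2-\ep_0\rangle_\iota=-x_{20}x_{02}+x_{02}x_{20}=2z.
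\]
\hfill$\Box$

Let $\tau$ be the rotation of labellings given by $(\tau\iota)(j)=\iota(j+2)$. All its orbits have $p$ elements, so a $\tau$-invariant system of weights in $\F_p$ has total weight zero. The next lemma provides weights of total $1$ for which the marginals that we need are nevertheless invariant. We say that $S\subset\Gamma$ is {\it deficient} if it omits at least one even vertex and at least one odd vertex.

\begin{lemma}\label{weights}
There is a function $\omega$ from the set of labellings to $\F_p$ such that $\sum_\iota\omega(\iota)=1$ and
\begin{equation}\label{stat}
\sum_\iota\omega(\iota)\,F(\iota|_S)=\sum_\iota\omega(\iota)\,F((\tau\iota)|_S)
\end{equation}
for every deficient set $S$ and every function $F$ with values in a vector space over $k$.
\end{lemma}
{\bf Proof.-} By a measure on a finite set we mean a function with values in $\F_p$. Let $P$ be the set of the $p$ even vertices. Write $\Sigma_0$ as the disjoint union of a set $C$ with $p-1$ elements and a set $\{*_j:j\in P\}$ with $p$ elements.

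For a proper subset $T$ of $P$, let $\pi_T$ be the measure on the maps $T\to\Sigma_0$ which gives each injection $T\to C$ the weight
\[
\frac{1}{(p-1)(p-2)\cdots(p-|T|)}
\]
and gives the other maps weight zero. This makes sense in $\F_p$ because $|T|\le p-1$. The measure $\pi_T$ has total weight $1$, and its marginal on a subset $T'\subset T$ is $\pi_{T'}$.

Extend each injection $T\to C$ to an injection $P\to\Sigma_0$ by sending $j\notin T$ to $*_j$. Let $\bar\pi_T$ be the image of $\pi_T$ under this extension, and put
\[
\omega_0=\sum_{T\subsetneq P}(-1)^{p-1-|T|}\,\bar\pi_T.
\]
Fix $j\in P$ and take the marginal on $P\setminus\{j\}$. If $T\subsetneq P\setminus\{j\}$, the terms indexed by $T$ and by $T\cup\{j\}$ have the same marginal and opposite signs, so they cancel. The only remaining term is the one indexed by $P\setminus\{j\}$, and it gives $\pi_{P\setminus\{j\}}$. It follows that the marginal of $\omega_0$ on every proper subset $T\subset P$ is $\pi_T$. In particular, $\omega_0$ has total weight $1$.

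We construct $\omega_1$ in the same way from the odd vertices and $\Sigma_1$, and we take for $\omega$ the product of $\omega_0$ and $\omega_1$. If $S$ is deficient, with even part $S_0$ and odd part $S_1$, the marginal of $\omega$ on $S$ is $\pi_{S_0}\otimes\pi_{S_1}$. Translation by $2$ identifies it with $\pi_{S_0+2}\otimes\pi_{S_1+2}$, which is the marginal on $S+2$. This proves (\ref{stat}). \hfill$\Box$

For $\ep\in\{0,1\}^\Gamma$, we call the arc $x_{j,j+1}$ a {\it leading factor} if $\ep(j)=1$ and $\ep(j+1)=0$, and we denote by $\nu(\ep)$ the number of leading factors. If $\ep$ is non-constant, then $1\le\nu(\ep)\le p$. Distinct leading factors have no common endpoint, and each is required to stand to the left of both its neighbours. Therefore the product $A^\iota(\ep)$ may be written so that it begins with any prescribed set of its leading factors.

\begin{theorem}\label{identity}
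There are coefficients $c(\iota,\ep)\in\F_p$, independent of the spaces $E_a$ and of the vectors $u_a$ and $w_a$, such that, whenever $s_a=1$ for all $a\in\Sigma$,
\begin{equation}\label{id}
2z=\sum_\iota\ \sum_{\nu(\ep)\ge p-1}c(\iota,\ep)\,A^\iota(\ep)\qquad\mbox{in }U(\n(E)).
\end{equation}
\end{theorem}
{\bf Proof.-} Consider the polynomial
\[
Q(y)=\prod_{i=1}^{p-2}\Big(1-\frac yi\Big)\in\F_p[y],
\]
and put $f_j=\ep_j\,(1-Q(\nu))$ for $j=0,2$. By Lemma~\ref{cyl}~$(ii)$, for every labelling we have
\begin{equation}\label{split}
2z=\langle(\ep_2-\ep_0)Q(\nu)\rangle_\iota+\langle f_2\rangle_\iota-\langle f_0\rangle_\iota.
\end{equation}

We will show that the last two terms have the same average with respect to $\omega$. We have $\nu=\sum_j\chi_j$, where $\chi_j=\ep_j(1-\ep_{j+1})$. The polynomial $1-Q$ has degree $p-2$ and no constant term. Thus $f_0$ is a linear combination of products
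\[
\ep_0\,\chi_{j_1}\cdots\chi_{j_r},\qquad 1\le r\le p-2.
\]
Such a product is either zero or equal to ${\bf 1}_{S,\eta}$, where $S=\{0,j_1,j_1+1,\dots,j_r,j_r+1\}$. The function $\eta$ is non-constant because $r\ge1$. The set $S$ is deficient because it contains at most $p-1$ even vertices and at most $p-2$ odd vertices.

Since $\nu$ is invariant under rotations, $f_2$ is the same linear combination of the functions ${\bf 1}_{S+2,\eta'}$, where $\eta'(j+2)=\eta(j)$. Moreover,
\[
A^\iota_{S+2}(\eta')=A^{\tau\iota}_S(\eta).
\]
Hence Lemma~\ref{cyl}~$(i)$ and (\ref{stat}) give $\sum_\iota\omega(\iota)\langle f_2\rangle_\iota=\sum_\iota\omega(\iota)\langle f_0\rangle_\iota$.

Averaging (\ref{split}), we conclude that
\[
2z=\sum_\iota\omega(\iota)\,\langle(\ep_2-\ep_0)Q(\nu)\rangle_\iota.
\]
Finally, $Q(\nu(\ep))=0$ if $1\le\nu(\ep)\le p-2$. So (\ref{id}) holds with
$c(\iota,\ep)=(-1)^{|\ep|}\omega(\iota)(\ep(2)-\ep(0))Q(\nu(\ep))$. \hfill$\Box$

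The condition $s_a=1$ places $u_a\otimes w_a$ on an affine hyperplane of $\End(E_a)$. We now remove it by the usual passage from affine functions on the $1$-level set of a linear form to linear functions on the whole space (see, for instance, \cite[Section~3]{GI}). In this passage the constant $1$ is replaced by $s_a$.

\begin{corollary}\label{homog}
Suppose that $k$ is infinite and that $s_b=1$ for all $b\in\Sigma_1$. Then, for arbitrary $u_a\in E_a$ and $w_a\in E_a^*$, $a\in\Sigma_0$,
\begin{equation}\label{idh}
2z\prod_{a\in\Sigma_0}s_a=\sum_\iota\ \sum_{\nu(\ep)\ge p-1}c(\iota,\ep)\,A^\iota(\ep)\prod_{a\in\Sigma_0\setminus\iota(\Gamma)}s_a .
\end{equation}
Every summand is linear in each $u_a$ and in each $w_a$, $a\in\Sigma_0$.
\end{corollary}
{\bf Proof.-} Arcs without a common endpoint commute for all values of the $s_a$, so $A^\iota(\ep)$ is still well defined. If $a\in\iota(\Gamma)$, each of $u_a$ and $w_a$ occurs in exactly one factor of $A^\iota(\ep)$. Otherwise neither of them occurs. This proves the last assertion.

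If all the $s_a$ are non-zero, we apply (\ref{id}) with $w_a/s_a$ in place of $w_a$ and multiply by $\prod_{a\in\Sigma_0}s_a$. This gives (\ref{idh}). The general case follows by Zariski density. \hfill$\Box$

\section{Lower bounds for faithful modules}

In this section $N=2p-1$, as before, and $h=(p-1)/2$. We begin with the nilpotent case.

\begin{theorem}\label{nil}
Let $M\ge1$ and $\dim E=N(M+1)$. If $z$ acts non-trivially on an $\n(E)$-module $V$, then
\[
\dim V\ge\frac14\Big(\frac{M}{16N}\Big)^{h}.
\]
\end{theorem}
{\bf Proof.-} We may assume that $k$ is algebraically closed. Decompose $E$ so that $\dim E_a=M$ for $a\in\Sigma_0$ and $\dim E_b=1$ for $b\in\Sigma_1$. For each $b\in\Sigma_1$ fix $u_b$ and $w_b$ with $s_b=1$. Then, for $a\in\Sigma_0$ and $b\in\Sigma_1$, the element $e_{ab}$ depends only on the variable $u_a$, and $e_{ba}$ depends only on the variable $w_a$.

Put $D=\dim V$ and choose $v\in V$ and $\phi\in V^*$ with $\phi(2zv)=1$. We apply the functional $y\mapsto\phi(yv)$ to (\ref{idh}). By multilinearity, the result is an equality
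\begin{equation}\label{forms}
B=\sum_\iota\ \sum_{\nu(\ep)\ge p-1}B_{\iota,\ep}
\end{equation}
of bilinear forms on ${\cal U}\times{\cal W}$, where
\[
{\cal U}=\bigotimes_{a\in\Sigma_0}E_a,\qquad{\cal W}=\bigotimes_{a\in\Sigma_0}E_a^*.
\]
The form $B$ is the canonical pairing, so its rank is $M^N$.

By a {\it matching} we mean a set $R\subset\Sigma_0\times\Sigma_1$ of $h$ pairs whose $2h$ entries are distinct. The number of matchings is at most $\binom Nh N^h\le2^NN^h$.

Each product $A^\iota(\ep)$ which occurs in (\ref{forms}) has at least $p-1=2h$ leading factors. Among them we can choose $h$ which start at vertices of the same parity. Thus, for some matching $R$, the product can be written so that it begins with one of
\[
Y_R=\prod_{(a,b)\in R}(e_{ab}\,t),\qquad Y'_R=\prod_{(a,b)\in R}(e_{ba}\,t).
\]
We make one such choice for each pair $(\iota,\ep)$. This divides the summands of (\ref{forms}) into at most $2^{N+1}N^h$ groups.

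Consider the group which corresponds to $Y_R$, and let $H\subset\Sigma_0$ be the set of first entries of $R$. Define a linear map
\[
L_R:{\cal U}\longrightarrow V^*\otimes\bigotimes_{a\in\Sigma_0\setminus H}E_a,\qquad
\bigotimes_{a\in\Sigma_0}u_a\longmapsto(\phi\circ Y_R)\otimes\bigotimes_{a\in\Sigma_0\setminus H}u_a.
\]
In a summand of this group, the variables $u_a$ with $a\in H$ occur only in the initial factor $Y_R$. Hence every form $B_{\iota,\ep}$ of the group factors through the same map $L_R$ in its first argument. The sum of the whole group therefore has rank at most $DM^{N-h}$. The group which corresponds to $Y'_R$ satisfies the same estimate, by the same reasoning applied to ${\cal W}$ and the variables $w_a$.

Since rank is subadditive, we deduce from (\ref{forms}) that
\[
M^N\le2^{N+1}N^h\,D\,M^{N-h}.
\]
The result follows, because $2^{N+1}=2^{2p}=4\cdot16^h$. \hfill$\Box$

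For the Lie algebra $\g(E)$ we can use weights instead of ranks, and a smaller space $E$ is enough.

\begin{theorem}\label{gen}
Let $\dim E=2N$. If $z$ acts non-trivially on a $\g(E)$-module $V$, then $\dim V\ge2^h$.
\end{theorem}
{\bf Proof.-} Again we may assume that $k$ is algebraically closed. Take all the $E_a$ of dimension one and $s_a=1$, so that the $e_{ab}$ are matrix units. By Theorem~\ref{identity}, some $A^\iota(\ep)$ with $\nu(\ep)\ge2h$ acts non-trivially on $V$. The same is then true of a product of $2h$ of its leading factors,
\[
y_1\cdots y_{2h},\qquad y_i=e_{a_ib_i}\,t.
\]
Here the $4h$ labels $a_i,b_i$ are distinct.

Put $H_i=e_{a_ia_i}-e_{b_ib_i}\in\mathfrak{gl}(E)$, and let ${\mathfrak s}_i$ be the span of $e_{a_ib_i}$, $e_{b_ia_i}$ and $H_i$. The ${\mathfrak s}_i$ are pairwise commuting copies of $\mathfrak{sl}_2$, and $[H_i,y_l]=2\delta_{il}\,y_l$.

Let $V=\bigoplus_{\lambda\in k^{2h}}V_\lambda$ be the decomposition into simultaneous generalized eigenspaces of the $H_i$. The operator $y_1\cdots y_{2h}$ maps $V_\lambda$ to $V_{\lambda'}$, where $\lambda'=\lambda+(2,\dots,2)$. Hence both spaces are non-zero for some $\lambda$. As $p$ is odd, for each $i$ at least one of $\lambda_i$ and $\lambda'_i$ is non-zero. So one of these two weights has at least $h$ non-zero coordinates.

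That weight occurs in a composition factor of $V$ as a module over ${\mathfrak s}_1\oplus\dots\oplus{\mathfrak s}_{2h}$. Since $k$ is algebraically closed, this factor is a tensor product $S_1\otimes\dots\otimes S_{2h}$ of simple modules. The Lie algebra ${\mathfrak s}_i$ is perfect, so $\dim S_i\ge2$ whenever $H_i$ has a non-zero eigenvalue on $S_i$. We conclude that $\dim V\ge2^h$. \hfill$\Box$

\begin{corollary}\label{explicit}
Let $k$ be a field of odd characteristic $p$. Then:
\begin{enumerate}
\item[(i)] There is a nilpotent Lie algebra $\n$ over $k$ with $\dim\n<2^{18}p^5$ and $\mu(\n)\ge2^{p-3}$.
\item[(ii)] There is a Lie algebra $\g$ over $k$ with $\dim\g<32p^3$ and $\mu(\g)\ge2^{(p-1)/2}$.
\end{enumerate}
\end{corollary}
{\bf Proof.-} Take $M=128p$ in Theorem~\ref{nil}. Then $M/(16N)>4$, and so $\mu(\n(E))\ge4^{h-1}=2^{p-3}$. Moreover, $\dim E<258p^2$, and (\ref{dims}) gives $\dim\n(E)<2\cdot258^2p^5<2^{18}p^5$. This proves $(i)$. Part $(ii)$ follows from Theorem~\ref{gen}, since $2p(4p-2)^2+1<32p^3$. \hfill$\Box$

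\section{Applications}

We conclude with three consequences of the preceding results.

${\bf 1.-}$ {\em Bounds independent of the field.} Let $n$ be large and put $x=(n/2^{18})^{1/5}$. By Bertrand's postulate there is an odd prime $p$ with $x/2<p\le x$, and then $p>n^{1/5}/25$. From Corollary~\ref{explicit}~$(i)$ and (\ref{birkhoff}) we obtain
\[
2^{\,n^{1/5}/25-3}\le m_{\rm nil}(n)\le4^n.
\]
In the same way, with $x=(n/32)^{1/3}$, Corollary~\ref{explicit}~$(ii)$ gives $m(n)\ge2^{\,n^{1/3}/13-1}$. This proves (\ref{main}). In particular,
\[
\frac15\le\liminf_{n\to\infty}\frac{\log\log m_{\rm nil}(n)}{\log n}\le\limsup_{n\to\infty}\frac{\log\log m_{\rm nil}(n)}{\log n}\le1.
\]
We do not know the exact values of these limits.

\medskip
${\bf 2.-}$ {\em A fixed field and a bounded nilpotency class.} Fix a field of odd characteristic $p$ and let $M\to\infty$ in Theorem~\ref{nil}. By (\ref{dims}), $n=\dim\n(E)\le8p^3(M+1)^2$. Thus there is a constant $c_p>0$ such that
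\begin{equation}\label{fixed}
\mu(\n(E))\ge c_p\,n^{(p-1)/4}.
\end{equation}
Consequently, for a given $r\ge1$, the estimate $\mu=O(n^r)$ fails for nilpotent Lie algebras over every field of characteristic $p>4r+1$.

For Lie algebras of class at most $c$, Birkhoff's bound (\ref{birkhoff}) is $O(n^c)$. For $c=2p$, the exponent in (\ref{fixed}) is $(c-2)/8$. So the exponent of any such bound which holds over all fields has to grow linearly with the class.

\medskip
${\bf 3.-}$ {\em Graded Lie algebras without affine structures.} An affine structure on a Lie algebra $\g$ is a representation $L:\g\to\mathfrak{gl}(\g)$ such that $L_xy-L_yx=[x,y]$ (see \cite{Bu2}). It makes $\g\oplus k$ a faithful module, by $x\cdot(y,\lambda)=(L_xy+\lambda x,0)$.

In characteristic zero, every positively graded Lie algebra has an affine structure. It is given by $L_x=\delta^{-1}\circ\operatorname{ad}x\circ\delta$, where $\delta$ is the degree derivation. The Lie algebra $\n(E)$ is positively graded too, but $z$ has degree $2p$, so that $\delta z=0$. By (\ref{fixed}), if $p\ge7$ and $M$ is large, then $\mu(\n(E))>\dim\n(E)+1$, and $\n(E)$ has no affine structure.

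\end{document}
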